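\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[An elementary proof of Br\"and\'en's obstruction]
{An elementary proof of Br\"and\'en's obstruction to determinantal representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en showed that the V\'amos cube gives rise to a real zero polynomial
none of whose powers has a determinantal representation. We give a short proof
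of this theorem from first principles. Its hardest ingredient has been the
half-plane property of the V\'amos cube, due to Wagner and Wei. We obtain this
property from the signs of a univariate quartic at three points. Determinantal
representations of all sizes are then excluded by comparing the dimensions of
two subspaces.
\end{abstract}
\maketitle

\section{Representing polynomials with determinants}

Call $p\in\RR[x_1,\ldots,x_n]$ a \emph{real zero polynomial} (RZ polynomial) if
$t\mapsto p(tx)$ has only real zeros for every $x\in\RR^n$. A
\emph{determinantal representation} of $p$ is an identity
\[
p(x)=p(0)\det(I+x_1A_1+\cdots+x_nA_n),\qquad p(0)\neq0,
\]
where $A_1,\ldots,A_n$ are hermitian matrices of a common, arbitrary size. Since
hermitian matrices have real eigenvalues, only RZ polynomials can have such a
representation. In their work on linear matrix inequalities, Helton and Vinnikov
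\cite{HV} proved that in two variables all RZ polynomials do. This leads to the
following question.

\begin{question}\label{Q}
Does every RZ polynomial have a power with a determinantal representation?
\end{question}

Br\"and\'en \cite[Theorem 3.3]{Br} answered Question \ref{Q} in the negative. His
example is $p(x)=h_{V_8}(\one+x)$, where $h_{V_8}$ is the bases generating
polynomial of the V\'amos cube and $\one=(1,\ldots,1)$. We reprove his result in
full as Theorem \ref{main}. There are two things to show.

The first is that $p$ is a RZ polynomial. In \cite{Br} this is deduced from the
theorem of Wagner and Wei \cite{WW} that $h_{V_8}$ is stable. Their proof uses a
criterion for stability in terms of Rayleigh differences, the stability of the
seven-element minors of $V_8$, and an explicit sum of twelve squares of cubics in
six variables. The work closest to ours is that of Amini and Br\"and\'en
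\cite{AB}, who gave another proof as part of a more general theorem on
hypergraphs. They identify the variables in pairs, and reduce the stability of
the resulting polynomial to a series of inequalities for symmetric polynomials.
In Section \ref{signs} we borrow their first step, and the simplest case of their
refinement of the Laguerre--Tur\'an inequality. Our main observation is that the
intermediate value theorem then finishes the job: the hyperplane $e_1=0$ and the
cone $e_2=0$ separate the four zeros that have to be found.

The second is that no power of $p$ has a determinantal representation. In
\cite{Br} the size of the matrices is first reduced by means of the Cauchy--Binet
theorem, and their images are then shown to violate Ingleton's inequality. Other
proofs show that a Hermite matrix \cite{NPT} or a Wronskian \cite{KPV} is not a
sum of squares. In Section \ref{spaces} we keep Br\"and\'en's idea of looking at
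the images, and only shorten its execution. We read off ranks from eigenvalues,
as Netzer and Thom \cite[Section 2]{NT} do, so that the size of the matrices
plays no role. The classical dimension count for the V\'amos cube, see
\cite{Oxley}, then takes the place of Ingleton's inequality.

A hyperbolicity cone with no description at all by a linear matrix inequality
has recently been constructed \cite{OAI}. This also answers Question \ref{Q}, but
for a different polynomial and by a much longer argument. None of the results
quoted above is assumed in what follows.

\section{Stability by a count of sign changes}\label{signs}

Let $\HH=\{z\in\CC:\Im z>0\}$. A polynomial in $n$ variables is \emph{stable} if
it has no zero in $\HH^n$. Following the labeling in \cite{Br}, split
$\{1,\ldots,8\}$ into the pairs
\[
P_1=\{5,6\},\quad P_2=\{7,8\},\quad P_3=\{1,4\},\quad P_4=\{2,3\}.
\]
The \emph{bases} of the V\'amos cube $V_8$ are the four-element subsets of
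$\{1,\ldots,8\}$ other than the five sets $P_i\cup P_j$ with $i<j$ and
$(i,j)\neq(1,2)$. Put
\[
h_{V_8}(x)=\sum_{T\text{ a basis}}\ \prod_{k\in T}x_k,
\]
and let $g(y_1,\ldots,y_4)$ be obtained from $h_{V_8}$ by setting $x_k=y_i$
whenever $k\in P_i$. Sixteen bases contribute to $y_1y_2y_3y_4$, four to each
monomial $y_i^2y_jy_k$ with $i,j,k$ distinct, and one to $y_1^2y_2^2$. Thus
\begin{equation}\label{g}
g=y_1^2y_2^2+4e_1e_3,
\end{equation}
where $e_k$ is the $k$th elementary symmetric polynomial in $y_1,\ldots,y_4$.
This specialization goes back to Br\"and\'en, and is studied in \cite{Ku,AB}.

\begin{proposition}\label{gstable}
The polynomial $g$ is stable.
\end{proposition}

\begin{proof}
We use two facts about $y\in\RR^4$.
\begin{enumerate}
\item[(a)] If $e_1(y)=0$ and $y_1y_2\neq0$, then $g(y)>0$ and $e_2(y)<0$.
\item[(b)] If $e_2(y)=0$, then $g(y)\leq0$.
\end{enumerate}
The first is clear from \eqref{g} and $2e_2=e_1^2-\sum_iy_i^2$. For the second,
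note that
\[
e_2^2-2e_1e_3=\sum_{i<j}y_i^2y_j^2-2y_1y_2y_3y_4
\geq y_1^2y_2^2+(y_1y_3-y_2y_4)^2,
\]
so that $g\leq 2(y_1^2y_2^2+2e_1e_3)\leq 2e_2^2$.

A point of $\HH^4$ with imaginary part $v$ may be written as $u+\tau v$, where
$\Im\tau=1$, $u\in\RR^4$ and $e_1(u)=0$. It therefore suffices to prove that the
quartic
\[
q(t)=g(u+tv)
\]
has only real zeros whenever $e_1(u)=0$ and $v$ has positive entries. Its leading
coefficient $g(v)>0$ does not depend on $u$, so by the continuity of zeros we may
assume that $u_1u_2\neq0$.

The quadratic $e_2(u+tv)$ has leading coefficient $e_2(v)>0$, and by (a) it is
negative at $t=0$. Hence it has zeros $t_-<0<t_+$. By (a) and (b),
\[
q(t_-)\leq0,\qquad q(0)>0,\qquad q(t_+)\leq0.
\]
Since $q(t)>0$ for large $|t|$, it follows that $q$ has two negative and two
positive zeros, counted with multiplicity.
\end{proof}

To return to eight variables we use the two-variable case of the
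Grace--Walsh--Szeg\H{o} theorem, see \cite{RS}. Its short proof is included in
Section \ref{two}.

\begin{lemma}\label{gws}
Let $F(z,w)=\alpha+\beta(z+w)+\gamma zw$, where $\alpha,\beta,\gamma\in\CC$. If
$F$ has a zero in $\HH^2$, then $F(z,z)=0$ for some $z\in\HH$.
\end{lemma}

\begin{corollary}[Wagner--Wei \cite{WW}]\label{hstable}
The polynomial $h_{V_8}$ is stable.
\end{corollary}

\begin{proof}
As a function of the two variables indexed by $P_i$, the polynomial $h_{V_8}$ has
the form in Lemma \ref{gws}. Given a zero of $h_{V_8}$ in $\HH^8$, we may
therefore make these two coordinates equal, keeping the other six fixed, and
still have a zero in $\HH^8$. Doing so for $i=1,\ldots,4$ produces a zero of $g$
in $\HH^4$, contrary to Proposition \ref{gstable}.
\end{proof}

\begin{remark}
In the language of \cite{KPV}, the proof of Proposition \ref{gstable} shows that
$e_1e_2$ interlaces $g$. A product of $e_1$ with another quadric plays this role
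in \cite[Section 3]{Ku}. There it comes from a semidefinite program, and the
hyperbolicity of $g$ is quoted from \cite{WW}.
\end{remark}

\section{Representability and four subspaces}\label{spaces}

For a nonempty set $S\subseteq\{1,2,3,4\}$, let $d(S)$ be the total degree of $g$
in the variables $y_i$, $i\in S$. The monomials of $g$ were listed before
\eqref{g}, and they give
\begin{equation}\label{d}
d(S)=
\begin{cases}
2&\text{if } |S|=1,\\
3&\text{if } |S|=2 \text{ and } S\neq\{1,2\},\\
4&\text{otherwise.}
\end{cases}
\end{equation}
A determinantal representation would turn these degrees into dimensions.

\begin{theorem}[Br\"and\'en \cite{Br}]\label{main}
The polynomial $p(x)=h_{V_8}(\one+x)$ has the following properties.
\begin{enumerate}
\item It is a RZ polynomial.
\item For no integer $N\geq1$ does $p^N$ have a determinantal representation.
\end{enumerate}
\end{theorem}

\begin{proof}
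Let $x\in\RR^8$ and $t\in\CC\setminus\RR$. One of the two points
$\pm(x+t^{-1}\one)$ lies in $\HH^8$, so that
$p(tx)=t^4h_{V_8}(\pm(x+t^{-1}\one))\neq0$ by Corollary \ref{hstable}. This proves
the first statement.

Suppose that $p^N$ is represented by hermitian matrices $A_1,\ldots,A_8$, and put
$B_i=\sum_{k\in P_i}A_k$. Then
\[
g(\one+y)^N=g(\one)^N\det(I+y_1B_1+\cdots+y_4B_4).
\]
Let $B_S=\sum_{i\in S}B_i$, and set $y_i=t$ for $i\in S$ and $y_i=0$ for
$i\notin S$. Since $g$ has nonnegative coefficients, $\det(I+tB_S)$ has degree
$Nd(S)$ and no positive zero. But this determinant is the product of $1+t\lambda$
over the eigenvalues $\lambda$ of $B_S$. Hence $B_S$ is positive semidefinite of
rank $Nd(S)$. In particular each $B_i$ is positive semidefinite, and so
$\ker B_S=\bigcap_{i\in S}\ker B_i$. Taking orthogonal complements, we see that
the images $U_i$ of the matrices $B_i$ satisfy
\begin{equation}\label{dim}
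\dim\sum_{i\in S}U_i=Nd(S).
\end{equation}

Let $i\in\{1,2\}$. By \eqref{d} and \eqref{dim}, the space
$(U_i+U_3)\cap(U_i+U_4)$ has dimension $3N+3N-4N=2N$, so it is equal to its
subspace $U_i$. It also contains $U_3\cap U_4$. Therefore
\[
U_3\cap U_4\subseteq U_1\cap U_2.
\]
The left side has dimension $2N+2N-3N=N$, while the right side has dimension
$2N+2N-4N=0$. This is a contradiction.
\end{proof}

The same proof applies to the four-variable polynomial $g(\one+y)$, with
Proposition \ref{gstable} in place of Corollary \ref{hstable}. Thus Question
\ref{Q} can be answered even without Lemma \ref{gws}.

\section{The coincidence theorem in two variables}\label{two}

It remains to prove Lemma \ref{gws}. We use the standard argument with the
logarithmic derivative that underlies Laguerre's theorem on polar derivatives,
see \cite{RS}.

\begin{proof}[Proof of Lemma \ref{gws}]
Let $F(a,b)=0$, where by symmetry $0<\Im a\leq\Im b$, and suppose that
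$f(z)=F(z,z)$ has no zero in $\HH$. We have
\[
0=2F(a,b)=2f(a)+(b-a)f'(a).
\]
Since $f(a)\neq0$, this forces $a\neq b$ and $f$ to be nonconstant, and
\[
\frac{2}{a-b}=\frac{f'(a)}{f(a)}=\sum_{\zeta}\frac{1}{a-\zeta},
\]
where $\zeta$ runs over the zeros of $f$ with multiplicity. The left side has
nonnegative imaginary part, whereas every term on the right has negative
imaginary part. This contradiction proves the lemma.
\end{proof}

\end{document}
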